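\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,latexsym}
\usepackage[top=35mm, bottom=25mm, left=30mm, right=30mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\kk}{\Bbbk}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\pp}{\mathfrak p}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\sus}{\subseteq}
\newcommand{\spn}[1]{\langle x_{#1}\rangle}

\begin{document}

\title[Exact criteria for regular quotients]
{Exact criteria for regular quotients of letterplace and
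co-letterplace ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fl{\o}ystad, Greve and Herzog showed that an isotone map with left strict
chain fibers cuts down letterplace and co-letterplace ideals by a regular
sequence of variable differences. We replace this sufficient condition by
necessary and sufficient ones. For arbitrary finite posets $P$ and $Q$ we
find all spaces of linear forms which are regular for the monomial ideals of
all poset ideals of profunctors from $P$ to $Q$. For variable differences the
answer is the condition on the fibers alone, without isotonicity. For the
single ideal $L(P,Q)$ we characterize all regular identifications of
variables by the absence of certain directed cycles, and show that
recognizing them is coNP-complete. We also determine the pairs $P,Q$ for which
the original theorem holds for all poset ideals of $\Hom(P,Q)$, and give
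a maximal regular sequence of variable differences for every $L(P,n)$.
\end{abstract}

\maketitle

\section*{Introduction}

Many monomial ideals are best understood through a squarefree ideal in more
variables, from which they are obtained by setting some variables equal. If
the corresponding variable differences form a regular sequence, the two ideals
have the same graded Betti numbers. Polarization is the classical instance.
Building on \cite{EHM}, Fl{\o}ystad, Greve and Herzog \cite{FGH} found a
common origin of this kind for multichain ideals, initial ideals of
determinantal ideals, strongly stable ideals generated in one degree, and
several other classes.

For finite posets $P$ and $Q$, let $L(P,Q)$ be generated by the monomials
\[ \prod_{p\in P}x_{p,\phi(p)}, \qquad \phi:P\to Q \text{ isotone}. \]
Taking for $Q$ the chain $[n]$, and letting $\phi$ run only through a poset
ideal $\cJ$ of $\Hom(P,[n])$, one gets the \emph{co-letterplace ideal}
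$L(P,n;\cJ)$. Its Alexander dual is the \emph{letterplace ideal}
$L(n,P;\cJ)$. The main result of \cite{FGH}, Theorems 2.1, 2.2, 5.6 and 5.12
there, says that identifying the variables of these ideals along an isotone
map with \emph{left strict chain fibers} amounts to dividing by a regular
sequence. Fl{\o}ystad \cite[Theorems 2.1, 2.2]{F1} extended this to poset
ideals of $\Hom(P,\mathbb N)$, with the same hypothesis on the map, and this
is the most general version we know. These theorems give a sufficient
condition only, they concern isotone maps only, and one of the two posets is a
chain. In this article we remove the three restrictions.

\medskip
We first ask which sequences are regular for \emph{all} poset ideals. We work
with the ideals associated in \cite{F2} to poset ideals of profunctors between
two arbitrary finite posets. They include all the letterplace and
co-letterplace ideals above. Order $P\times Q$ by
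\[ (p,q)\lhd(p',q') \quad\text{if}\quad p<p' \text{ and } q\geq q'. \]
Theorem \ref{ThmLinear} says that a space of linear forms is regular for all
these ideals if and only if it contains no nonzero form supported on an
antichain of $\lhd$. For variable differences this is precisely the
condition of left strict chain fibers. That condition is thus necessary, while
isotonicity is superfluous. One short argument covers the letterplace and
co-letterplace cases together. If only poset ideals of $\Hom(P,[n])$ are
admitted, as in \cite{FGH}, the variables $x_{p,n}$ have more freedom, and the
exact condition is Theorem \ref{ThmFinite}. It yields a maximal regular sequence
of variable differences for every $L(P,n)$, Corollary \ref{CorDilworth}.
The hypothesis of \cite{FGH} allows such a sequence only when $P$ is a chain.

\medskip
We then ask which identifications are regular for \emph{one} given ideal.
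Theorem \ref{ThmObstr} answers this for any squarefree monomial ideal, and so
for each individual $\cJ$. For $L(P,Q)$, with $P$, $Q$ and the identification
all arbitrary, the answer becomes explicit. Two isotone maps define a directed
graph on the set where they differ, and the identification is regular if and
only if none of the arrows it contributes to these graphs lies on a cycle,
Theorem \ref{ThmCycle}. Unless $\mathrm P=\mathrm{NP}$, no exact condition
can be checked in polynomial time, even for $L(P,2)$, Theorem \ref{ThmHard}.

These criteria also show how far the chain $[n]$ may be replaced by a poset $Q$
in the original statement. For poset ideals of $\Hom(P,Q)$ it remains true
exactly when $Q$ is a rooted forest or $P$ has no chain of three elements,
Theorem \ref{ThmPairs}. For the ideals $L(P,Q)$ themselves,
Theorem \ref{ThmFull} determines the $Q$ which work with every $P$, and the
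$P$ which work with every $Q$.

\medskip
The ideals $L(P,Q)$ have been studied in \cite{HQS} and \cite{JKM}, and
resolutions of co-letterplace ideals in \cite{DFN} and \cite{LW}. The closest
earlier classification we know is by Fl{\o}ystad and Orlich \cite{FO}, who
find all regular spaces of variable differences for a family of
Cohen--Macaulay ideals associated to trees. For Cohen--Macaulay Stanley--Reisner
rings one also has the criterion of Kind and Kleinschmidt \cite{KK}, see Remark
\ref{RemLP}, but co-letterplace ideals are seldom Cohen--Macaulay.
Sufficient conditions for sums of variables to be regular modulo a general
monomial ideal are given by Fouli, H\`a and Morey \cite{FHM}.

\medskip
Section \ref{SecIdeals} introduces the ideals. Sections \ref{SecAll} and
\ref{SecOne} state the criteria for all poset ideals and for a single ideal,
and Section \ref{SecRange} states the results on general $Q$. Examples are
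in Section \ref{SecEx}. The proofs of the theorems occupy Sections
\ref{SecPfLinear} to \ref{SecPfHard}. They do not use the regularity theorems
of \cite{FGH} or \cite{F1}.

\section{Ideals of profunctors and their Alexander duals}\label{SecIdeals}

The posets $P$ and $Q$ are always finite and nonempty, and $\kk$ is any field.
The isotone maps $P\to Q$, ordered pointwise, form the poset $\Hom(P,Q)$. A
\emph{poset ideal} is a subset closed under passing to smaller elements.

\subsection{Regular spaces}
Let $V$ be a finite set and $S=\kk[x_V]$ the polynomial ring on the variables
$x_v$, $v\in V$. For $A\sus V$, the variables indexed by $A$ have product
$m_A$, span the vector space $\spn A$, and generate the prime ideal $\pp_A$.

Let $W\sus\spn V$ be a subspace and $M\ne0$ a finitely generated graded
$S$-module. A basis of $W$ is a regular sequence on $M$ if and only if the
first Koszul homology $\Tor_1^S(M,S/WS)$ vanishes \cite[Theorem 16.5]{Mat}. We
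then call $W$ \emph{regular on} $M$. If $M=S/I$ we say that $W$ is
\emph{regular for} $I$. We use the following standard facts.
\begin{itemize}
\item[(R1)] A subspace of a regular space is regular. In particular its
nonzero elements are nonzerodivisors.
\item[(R2)] If $W$ is regular on each factor of a finite graded filtration of
$M$, it is regular on $M$.
\item[(R3)] $W$ is regular for $I$ if and only if $I\cap WS=WI$. It is regular
for $\pp_A$ if and only if $W\cap\spn A=0$.
\end{itemize}

Any map of sets $\psi:V\to R$ induces a ring map $S\to\kk[x_R]$. Its kernel is
generated by the space $W_\psi$ spanned by the $x_a-x_b$ with
$\psi(a)=\psi(b)$. We say that $\psi$ is \emph{regular for} $I$ if $W_\psi$
is. In that case $I$ and the ideal generated by its image have the same graded
Betti numbers.

\subsection{Graphs and ascents}
Let $\widehat Q$ be the set of poset ideals of $Q$, ordered by inclusion.
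Following \cite{F2}, a \emph{profunctor} is an element $f$ of
$\Pro(P,Q)=\Hom(P,\widehat Q)$. Its \emph{graph} and \emph{ascent} are the
disjoint subsets of $P\times Q$ given by
\begin{align*}
\Ga f&=\{(p,q)\mid q \text{ is minimal in } Q\setminus f(p)\},\\
\La f&=\{(p,q)\mid q\in f(p), \text{ and } q\notin f(p')
       \text{ for all } p'<p\}.
\end{align*}
The largest profunctor is the only one with empty graph. For
$\cS\sus\Pro(P,Q)$ we let $L(\cS)\sus\kk[x_{P\times Q}]$ be the ideal generated
by the $m_{\Ga f}$ with $f\in\cS$.

The next lemma adapts the arguments of \cite[Lemmas 5.7, 5.8]{FGH}, and the
duality which follows it is due to Fl{\o}ystad \cite{F2}. We give the short
proofs.

\begin{lemma}\label{LemBasic}
Let $f\in\Pro(P,Q)$.
\begin{itemize}
\item[a.] If $f\not\leq g$, then $\La f$ meets $\Ga g$.
\item[b.] For each $v\in\La f$ there is $g<f$ with $\Ga g\sus\Ga f\cup\{v\}$.
\end{itemize}
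\end{lemma}

\begin{proof}
a. Choose $(p,q)$, minimal for the product order, with
$q\in f(p)\setminus g(p)$. If $p'<p$ then $q\notin g(p')$, so $q\notin f(p')$ by
minimality. If $q'<q$ then $q'\in f(p)$, so $q'\in g(p)$ by minimality. Thus
$(p,q)\in\La f\cap\Ga g$.

b. Let $v=(p,q)$. Obtain $g$ from $f$ by deleting from $f(p)$ all elements
$\geq q$. None of these lies in $f(p')$ for $p'<p$, so $g$ is isotone. A minimal
element of $Q\setminus g(p)$ is either $q$ or minimal in $Q\setminus f(p)$.
\end{proof}

Put $f^*(q)=\{p\mid q\notin f(p)\}$. Then $f\mapsto f^*$ is an order reversing
bijection $\Pro(P,Q)\to\Pro(Q,P)$ with $f^{**}=f$, and $\Ga f^*$ is $\La f$
with the coordinates switched.

\begin{proposition}\label{ProDual}
Let $\cJ$ be a poset ideal of $\Pro(P,Q)$. The Alexander dual of $L(\cJ)$ is
generated by the $m_{\La f}$ with $f\notin\cJ$. After switching coordinates it
is $L(\cJ^*)$, for the poset ideal $\cJ^*=\{f^*\mid f\notin\cJ\}$ of
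$\Pro(Q,P)$.
\end{proposition}

\begin{proof}
The dual is generated by the $m_Y$ such that $Y$ meets $\Ga g$ for all
$g\in\cJ$. By Lemma \ref{LemBasic}a, each $\La f$ with $f\notin\cJ$ is such a
set. Given any such $Y$, take $f$ minimal with $\Ga f\cap Y=\emptyset$. Then
$f\notin\cJ$, and $\La f\sus Y$ by Lemma \ref{LemBasic}b.
\end{proof}

\subsection{Letterplace and co-letterplace ideals}\label{SubsecClassical}
An isotone map $\phi:P\to Q$ gives the profunctor
$p\mapsto\{q\mid q\not\geq\phi(p)\}$, whose graph is the usual graph of $\phi$.
In this way $\Hom(P,Q)$ is a subposet of $\Pro(P,Q)$, and
$L(P,Q)=L(\Hom(P,Q))$.

In general this subposet is not a poset ideal, but it is when $Q=[n]$: then
$\Pro(P,[n])$ identifies with $\Hom(P,[n+1])$. So the co-letterplace ideals
$L(P,n;\cJ)=L(\cJ)$ come from poset ideals of $\Pro(P,[n])$, and by
Proposition \ref{ProDual} the letterplace ideals $L(n,P;\cJ)$ come from poset
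ideals of $\Pro([n],P)$. For $\cJ=\Hom(P,[n])$ they are written $L(P,n)$ and
$L(n,P)$.

The ideals of \cite{F1} are also of this form. There $\cJ$ is a poset ideal of
$\Hom(P,\mathbb N)$, and we number $\mathbb N$ from $1$. The letterplace ideal
is generated by the $m_{\La\phi}$ with $\phi\notin\cJ$, finitely many of these
suffice, and the co-letterplace ideal is its Alexander dual. For large $n$
the two ideals are therefore those of $\cJ\cap\Hom(P,[n+1])$.

\section{Quotients which are regular for all poset ideals}\label{SecAll}

Recall the strict partial order $\lhd$ on $P\times Q$, where
$(p,q)\lhd(p',q')$ means $p<p'$ and $q\geq q'$. A map $\psi:P\times Q\to R$ has
\emph{left strict chain fibers} if each fiber is a chain for $\lhd$. This is
the notion of \cite[Section 2]{FGH}, except that $R$ is now just a set.

\begin{lemma}\label{LemAnti}
A subset $A\sus P\times Q$ is contained in an ascent if and only if it is an
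antichain for $\lhd$.
\end{lemma}

\begin{proof}
If $(p,q)\in\La f$ and $(p,q)\lhd(p',q')$, then $q'\in f(p)$ and $p<p'$, so
$(p',q')\notin\La f$. Conversely, given an antichain $A$, put
\begin{equation}\label{EqfA}
f_A(r)=\{c\in Q\mid c\leq q \text{ for some } (p,q)\in A
         \text{ with } p\leq r\}.
\end{equation}
Let $(p',q')\in A$. Then $q'\in f_A(p')$. If $q'\in f_A(r)$ with $r<p'$, some
$(p,q)\in A$ would satisfy $(p,q)\lhd(p',q')$. Hence $A\sus\La f_A$.
\end{proof}

\begin{theorem}\label{ThmLinear}
Let $P$ and $Q$ be finite posets and $W\sus\spn{P\times Q}$ any space of linear
forms. The following are equivalent.
\begin{itemize}
\item[a.] $W$ is regular for $L(\cJ)$, for every proper poset ideal $\cJ$ of
$\Pro(P,Q)$.
\item[b.] $W\cap\spn A=0$ for every antichain $A$ of $\lhd$.
\end{itemize}
\end{theorem}

The proof is in Section \ref{SecPfLinear}. Since $W_\psi\cap\spn A=0$ means
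that $\psi$ is injective on $A$, we obtain:

\begin{corollary}\label{CorChain}
A map of sets $\psi:P\times Q\to R$ is regular for $L(\cJ)$, for every proper
poset ideal $\cJ$ of $\Pro(P,Q)$, if and only if it has left strict chain
fibers.
\end{corollary}

By Subsection \ref{SubsecClassical}, the theorems of \cite{FGH} and \cite{F1}
quoted in the introduction follow from the ``if'' part, applied to the pairs
$(P,[n])$ and $([n],P)$. The compatibility with Alexander duality,
\cite[Theorem 7.3]{FGH}, extends as well.

\begin{corollary}
Suppose any two distinct elements in a fiber of $\psi$ can be written
$(p,q)$, $(p',q')$ with $p<p'$ and $q>q'$. Let $\cJ$ be a nonempty proper poset
ideal of $\Pro(P,Q)$. Then $\psi$ is regular for $L(\cJ)$ and for its Alexander
dual, and their images generate Alexander dual squarefree ideals.
\end{corollary}

\begin{proof}
The fibers are left strict chains both in $P\times Q$ and in $Q\times P$. This
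gives regularity, and by Lemma \ref{LemAnti} it shows that $\psi$ is injective
on ascents and on graphs. A set $T\sus R$ meets every $\psi(\Ga g)$, $g\in\cJ$,
if and only if $\psi^{-1}(T)$ meets every such $\Ga g$. By
Proposition \ref{ProDual} this means that $T\supseteq\psi(\La f)$ for some
$f\notin\cJ$.
\end{proof}

\begin{remark}\label{RemLP}
The antichains of $\lhd$ in $[n]\times P$ are the subsets of the switched graphs
of isotone maps $P\to[n]$, and these graphs give the minimal primes of $L(n,P)$.
So for the pair $([n],P)$, condition b is forced by the one ideal $L(n,P)$. For
the ideals $L(n,P;\cJ)$, which are Cohen--Macaulay \cite[Theorem 5.9]{FGH}, its
sufficiency can also be seen by a dimension count as in \cite{KK}.
\end{remark}

For co-letterplace ideals, restricting to poset ideals of $\Hom(P,[n])$ does
make a difference. The following is the weakest possible hypothesis for
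\cite[Theorem 5.6]{FGH}. It is proved in Section \ref{SecPfChain}.

\begin{theorem}\label{ThmFinite}
A map of sets $\psi:P\times[n]\to R$ is regular for $L(P,n;\cJ)$, for every poset
ideal $\cJ$ of $\Hom(P,[n])$, if and only if the following two conditions hold.
\begin{itemize}
\item[i.] The restriction of $\psi$ to $P\times[n-1]$ has left strict chain
fibers.
\item[ii.] There is no sequence of triples $(r_s,i_s,p_s)$, indexed by
$s\in\mathbb Z/k$ for some $k\geq1$, such that for all $s$
\[ r_s\leq p_s \text{ in } P,\qquad i_s<n,\qquad
   \psi(p_s,n)=\psi(r_{s+1},i_{s+1}). \]
\end{itemize}
\end{theorem}

\section{Regular quotients of a single ideal}\label{SecOne}

\subsection{An arbitrary poset ideal}
When $P$ is an antichain and $Q=[1]$, the ideals $L(\cJ)$ are all the squarefree
monomial ideals of $\kk[x_P]$. A criterion for an individual $\cJ$ must therefore
apply to any such ideal, and we state it this way.

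\begin{definition}
Let $I\sus\kk[x_V]$ be a proper squarefree monomial ideal and $\psi:V\to R$ a map.
An \emph{obstruction} is a pair of distinct subsets $X,Y\sus V$ such that
\begin{itemize}
\item[1.] $m_X$ and $m_Y$ lie in $I$ and have the same image in $\kk[x_R]$,
\item[2.] $m_X/x_a\notin I$ for all $a\in X\setminus Y$, and $m_Y/x_b\notin I$
for all $b\in Y\setminus X$.
\end{itemize}
\end{definition}

\begin{theorem}\label{ThmObstr}
The map $\psi$ is regular for $I$ if and only if there is no obstruction.
In particular regularity does not depend on $\kk$.
\end{theorem}

We give no such criterion for general linear forms and a single ideal. It would
have to detect the depth of any Stanley--Reisner ring, which does depend on
$\kk$.

\subsection{The ideals $L(P,Q)$}
Let $\psi:P\times Q\to R$ be any map.

\begin{definition}
For $\al,\be\in\Hom(P,Q)$, the directed graph $G_\psi(\al,\be)$ has vertex set
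$D=\{p\in P\mid\al(p)\neq\be(p)\}$ and arrows of two kinds. For $p,r\in D$ there
is
\begin{itemize}
\item an \emph{order arrow} $p\to r$ if $p<r$ and $\be(p)\not\leq\al(r)$, or if
$r<p$ and $\al(r)\not\leq\be(p)$,
\item a \emph{$\psi$-arrow} $p\Rightarrow r$ if $\psi(p,\be(p))=\psi(r,\al(r))$.
\end{itemize}
Cycles are directed and have no repeated vertices. A loop $p\Rightarrow p$
counts as a cycle.
\end{definition}

An order arrow $p\to r$ records that an isotone map cannot agree with $\be$ at $p$
and with $\al$ at $r$. Interchanging $\al$ and $\be$ reverses all arrows.

\begin{theorem}\label{ThmCycle}
Let $P$ and $Q$ be finite posets. A map of sets $\psi:P\times Q\to R$ is regular
for $L(P,Q)$ if and only if, for all $\al,\be\in\Hom(P,Q)$, no $\psi$-arrow of
$G_\psi(\al,\be)$ lies on a cycle.
\end{theorem}

Theorems \ref{ThmObstr} and \ref{ThmCycle} are proved in Section \ref{SecPfOne}.
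For $L(n,P)$, regularity of $\psi$ can be tested on pairs of variables, by
Corollary \ref{CorChain} and Remark \ref{RemLP}. The next theorem, proved in
Section \ref{SecPfHard}, shows that $L(P,n)$ behaves quite differently.

\begin{theorem}\label{ThmHard}
Deciding, from $P$, $Q$ and $\psi$, whether $\psi$ is regular for $L(P,Q)$ is
coNP-complete. This remains so if $Q=[2]$, the poset $P$ has no chain of three
elements, and $\psi$ is isotone with fibers of cardinality at most two.
\end{theorem}

\section{Chain fibers and isotone maps to a general poset}\label{SecRange}

Since $\Hom(P,Q)$ need not be a poset ideal of $\Pro(P,Q)$,
Corollary \ref{CorChain} leaves open what happens if $[n]$ is simply replaced by
$Q$ in the theorems of \cite{FGH}. Call $Q$ a \emph{rooted forest} if the
elements below any given element form a chain.

\begin{theorem}\label{ThmPairs}
For finite posets $P$ and $Q$ the following are equivalent.
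\begin{itemize}
\item[a.] Every map on $P\times Q$ with left strict chain fibers is regular for
$L(\cJ)$, for every poset ideal $\cJ$ of $\Hom(P,Q)$.
\item[b.] The same holds for every isotone map with left strict chain fibers.
\item[c.] $Q$ is a rooted forest, or $P$ has no chain of three elements.
\end{itemize}
\end{theorem}

For the ideal $L(P,Q)$ alone the range is larger. Call $(P,Q)$
\emph{admissible} if every isotone map on $P\times Q$ with left strict chain
fibers is regular for $L(P,Q)$. Writing $\parallel$ for incomparability,
consider elements of $Q$ with
\begin{equation}\label{EqN}
c<d,\qquad c<d',\qquad c'<d,\qquad c\parallel c',\qquad d\parallel d'.
\end{equation}
Either $c'\parallel d'$, and we say that $Q$ \emph{contains an $N$}, or $c'<d'$,
and we say that $Q$ \emph{contains a bowtie}.

A \emph{detour} in $P$ is a sequence $r=y_0,y_1,\dots,y_k=p$ with $p<r$, whose
consecutive terms are distinct and comparable, and in which no downward step
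$y_j>y_{j+1}$ has both $y_j\geq p$ and $y_{j+1}\leq r$. Its first and last steps
must go up, so a poset without chains of four elements has no detour. Neither
has a poset whose Hasse diagram is a forest. Indeed a detour can be refined to
one whose steps are covering relations, and in a forest this must contain a
downward step between $r$ and $p$.

\begin{theorem}\label{ThmFull}
\leavevmode
\begin{itemize}
\item[a.] Given $Q$, the pair $(P,Q)$ is admissible for every $P$ if and only if
$Q$ contains neither an $N$ nor a bowtie.
\item[b.] Given $P$, the pair $(P,Q)$ is admissible for every $Q$ if and only if
$P$ has no detour. If $P$ has a detour and $Q$ contains an $N$, then $(P,Q)$ is
not admissible.
\end{itemize}
\end{theorem}

Both theorems are proved in Section \ref{SecPfChain}. Theorem \ref{ThmFull}
decides admissibility except when $P$ has a detour and $Q$ contains a bowtie but
no $N$. We have no closed description of the admissible pairs in that case,
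although Theorem \ref{ThmCycle} still decides each individual map.

\section{Examples of regular quotients}\label{SecEx}

\subsection{A map which cannot be made isotone}
On $[2]\times[3]$ identify $(1,2)$ with $(2,2)$, and $(1,3)$ with $(2,1)$. By
Corollary \ref{CorChain}, the differences $x_{1,2}-x_{2,2}$ and $x_{1,3}-x_{2,1}$
form a regular sequence for $L(\cJ)$, for each poset ideal $\cJ$ of
$\Hom([2],[3])$. An isotone map making these identifications satisfies
\[ \psi(1,2)\leq\psi(1,3)=\psi(2,1)\leq\psi(2,2)=\psi(1,2), \]
so its fibers are not left strict chains. Hence this sequence is not part of any
sequence given by \cite[Theorem 5.6]{FGH}.

\subsection{Maximal regular sequences}
Let $w$ be the largest cardinality of an antichain in $P$. By Dilworth's theorem
\cite{Dil}, $P$ can be partitioned into chains $C_1,\dots,C_w$.

\begin{corollary}\label{CorDilworth}
The substitution
\[ x_{p,i}\mapsto y_{j,i}\quad(p\in C_j,\ i<n),\qquad x_{p,n}\mapsto z \]
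is regular for every $L(P,n;\cJ)$. For $L(P,n)$ it is the quotient by a maximal
regular sequence.
\end{corollary}

\begin{proof}
Condition i of Theorem \ref{ThmFinite} is clear. Condition ii holds as no $(p,n)$
is identified with an $(r,i)$ where $i<n$. There remain $w(n-1)+1$ variables. The
ideal $L(P,n)$ has projective dimension $w(n-1)$ by \cite[Corollary 3.3]{EHM}, so
the resulting quotient ring has depth zero.
\end{proof}

A map with left strict chain fibers is injective on $A\times[n]$ for each
antichain $A$ of $P$. It therefore leaves at least $wn$ variables, and is never
maximal when $w\geq2$. An isotone one may leave far more. Let $P$ consist of $h$
antichains of size two, each lying entirely below the next. A fiber of an isotone
map with left strict chain fibers meets $P\times\{1\}$ in a convex chain, hence in
at most two elements. So at least $h$ variables remain, whereas
Corollary \ref{CorDilworth} leaves $2n-1$ for every $h$.

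Dilworth's theorem has been used earlier, for other posets attached to a monomial
ideal, to construct depolarizations \cite{Phan}, \cite{MPSW}.

\subsection{Other linear forms}
With $w$ as above, choose distinct scalars $\lambda_p\in\kk$ for $p\in P$, and
substitute
\[ x_{p,q}\mapsto y_{q,0}+\lambda_py_{q,1}+\dots+\lambda_p^{w-1}y_{q,w-1}. \]
An antichain of $\lhd$ has at most $w$ elements in each $P\times\{q\}$, so by
Vandermonde its variables have independent images. By Theorem \ref{ThmLinear} the
substitution preserves the graded Betti numbers of $L(\cJ)$, for all poset ideals
$\cJ$ of $\Pro(P,Q)$.

\subsection{Products of prime ideals}
If $P$ is an antichain, then $L(P,Q)=\prod_p\pp_{\{p\}\times Q}$ and there are no
order arrows. Form the bipartite multigraph on $P\sqcup R$ with an edge from $p$
to $\psi(p,q)$ for each $(p,q)$. Theorem \ref{ThmCycle} says that $\psi$ is
regular exactly when this multigraph is a forest.

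\section{Proof of the criterion for linear forms}\label{SecPfLinear}

Co-letterplace ideals have linear quotients, with colon ideals given by ascents
\cite[Theorem 5.1, Corollary 5.3]{FGH}. The point of the proof is that in
$\Pro(P,Q)$ one can keep adding generators in this way until the unit ideal is
reached. This filters the quotient ring, and not only the ideal. Put
$S=\kk[x_{P\times Q}]$.

\begin{lemma}\label{LemColon}
Let $\cJ$ be a poset ideal of $\Pro(P,Q)$ and $f$ a minimal element of its
complement. Then $L(\cJ):m_{\Ga f}=\pp_{\La f}$. Hence, up to a shift of degrees,
\[ L(\cJ\cup\{f\})/L(\cJ)\cong S/\pp_{\La f}. \]
\end{lemma}

\begin{proof}
No $g\in\cJ$ is $\geq f$, so $L(\cJ)\sus\pp_{\La f}$ by Lemma \ref{LemBasic}a. This
prime does not contain $m_{\Ga f}$, and so it contains the colon ideal. Every $g<f$
lies in $\cJ$, so Lemma \ref{LemBasic}b gives the other inclusion.
\end{proof}

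\begin{proof}[Proof of Theorem \ref{ThmLinear}]
Assume b. Enlarge $\cJ$ to $\Pro(P,Q)$ by repeatedly adding a minimal element of
the complement. Since $L(\Pro(P,Q))=S$, Lemma \ref{LemColon} gives a filtration of
$S/L(\cJ)$ whose factors are shifts of the $S/\pp_{\La f}$ with $f\notin\cJ$. By
Lemma \ref{LemAnti} and (R3), $W$ is regular on each factor. By (R2) it is regular
for $L(\cJ)$.

Assume a, and let $A$ be an antichain of $\lhd$. Take $f=f_A$ from \eqref{EqfA} and
$\cJ=\{g\mid g<f\}$. By Lemma \ref{LemColon}, the class of $m_{\Ga f}$ in
$S/L(\cJ)$ is nonzero and is annihilated by $\spn A$. So $W\cap\spn A=0$ by (R1).
\end{proof}

\section{Proofs of the criteria for a single ideal}\label{SecPfOne}

We read (R3) as saying that monomials of $I$ with the same image are connected by
simple moves, a point of view familiar from Markov bases \cite{DS}. The order
arrows form the implication graph of a 2-SAT problem \cite{APT}, and cycles in such
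graphs are used in \cite{GKMP} to study connectivity of sets of solutions.

\begin{proof}[Proof of Theorem \ref{ThmObstr}]
Let $X,Y$ be an obstruction. Since $m_X$ and $m_Y$ have the same image, we can list
$X\setminus Y$ as $a_1,\dots,a_k$ and $Y\setminus X$ as $b_1,\dots,b_k$, with
$\psi(a_s)=\psi(b_s)$. Let $U\sus W_\psi$ be spanned by the $x_{a_s}-x_{b_s}$. Then
$m_X-m_Y\in I\cap US$. The vector space $UI$ is spanned by the binomials
$(x_{a_s}-x_{b_s})u$ with $u$ a monomial of $I$. The monomial $m_X$ occurs in none
of them, because $x_{b_s}\nmid m_X$ and $m_X/x_{a_s}\notin I$. So
$m_X-m_Y\notin UI$. By (R3) and (R1), $\psi$ is not regular.

Conversely suppose $W=W_\psi$ is not regular. The vector space $I\cap WS$ is
spanned by the differences $m-m'$ of monomials of $I$ with the same image. By (R3)
one of them is not in $WI$. Choose it with $\sum_v|\deg_vm-\deg_vm'|$ minimal,
where $\deg_v$ is the exponent of $x_v$.

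Let $\deg_am>\deg_am'$. There is then $b$ with $\psi(b)=\psi(a)$ and
$\deg_bm<\deg_bm'$. If $m/x_a$ were in $I$, the monomial $x_bm/x_a$ would be in $I$,
congruent to $m$ modulo $WI$, and closer to $m'$. Hence $m/x_a\notin I$. As $I$ is
squarefree, this forces $\deg_am=1$ and $\deg_am'=0$. The same holds with $m$ and
$m'$ interchanged. So if $X$ and $Y$ are the supports of $m$ and $m'$, then
\[ m=u\,m_{X\setminus Y},\qquad m'=u\,m_{Y\setminus X} \]
for a monomial $u$ with support $X\cap Y$, and $X,Y$ is an obstruction.
\end{proof}

For $K\sus D$, let $\al_K:P\to Q$ be the map equal to $\be$ on $K$ and to $\al$
elsewhere. Given $\cS\sus\Hom(P,Q)$, say that the ordered pair $(\al,\be)$
\emph{has a switch in} $\cS$ if there is a nonempty $K\sus D$ such that
$\al_K\in\cS$ and no $\psi$-arrow of $G_\psi(\al,\be)$ starts in $K$.

\begin{lemma}\label{LemSwitch}
Suppose that for all distinct $\al,\be\in\cS$, at least one of $(\al,\be)$ and
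$(\be,\al)$ has a switch in $\cS$. Then $\psi$ is regular for $L(\cS)$.
\end{lemma}

\begin{proof}
Otherwise there is an obstruction $X,Y$. Choose $\al,\be\in\cS$ with
$\Ga\al\sus X$ and $\Ga\be\sus Y$, and with $D$ as small as possible. By
condition 2, $\Ga\al$ contains the nonempty set $X\setminus Y$, so $\al\ne\be$. By
symmetry we may assume that $(\al,\be)$ has a switch $K$.

Let $p\in K$ and suppose $(p,\be(p))\in Y\setminus X$. It has the same image under
$\psi$ as some element of $X\setminus Y$. That element lies in
$\Ga\al\setminus\Ga\be$, so it is $(r,\al(r))$ with $r\in D$. This gives a
$\psi$-arrow $p\Rightarrow r$, which is excluded. Hence $\Ga\al_K\sus X$, and the
pair $\al_K,\be$ contradicts the minimality of $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmCycle}]
Suppose no $\psi$-arrow lies on a cycle. Given $\al\ne\be$, let $K$ be a strongly
connected component of $G_\psi(\al,\be)$ which no arrow leaves. An arrow starting in
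$K$ lies on a cycle, so it is not a $\psi$-arrow. The map $\al_K$ agrees with $\be$
on $K\cup(P\setminus D)$ and with $\al$ outside $K$. It respects the relations
between $K$ and $D\setminus K$, since no order arrow leaves $K$. So it is isotone,
and Lemma \ref{LemSwitch} applies.

Conversely, let a cycle of $G_\psi(\al,\be)$ have the $\psi$-arrows
$p_s\Rightarrow r_s$ for $s=1,\dots,k$, where $k\geq1$. The $p_s$ are distinct, and so
are the $r_s$. Put
\[ A=\{(r_s,\al(r_s))\}_s\sus\Ga\al\setminus\Ga\be,\qquad
   B=\{(p_s,\be(p_s))\}_s\sus\Ga\be\setminus\Ga\al, \]
and let $X=(\Ga\al\cup\Ga\be)\setminus B$ and $Y=(\Ga\al\cup\Ga\be)\setminus A$. Then
$X\supseteq\Ga\al$, $Y\supseteq\Ga\be$, $X\setminus Y=A$, $Y\setminus X=B$, and $m_X$
and $m_Y$ have the same image.

Let $\chi$ be isotone with $\Ga\chi\sus X$. At each point it agrees with $\al$ or with
$\be$. If it agrees with $\be$ at the tail of an order arrow, it does so at the head.
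So if it agreed with $\be$ at some vertex of the cycle, we could follow the cycle to
the next $p_s$ and find $\chi(p_s)=\be(p_s)$, although $X$ is disjoint from $B$.
Hence $\chi=\al$ on the cycle, and $A\sus\Ga\chi$. Following the cycle backwards,
we see in the same way that $\Ga\chi\sus Y$ implies $B\sus\Ga\chi$. So $X,Y$ is an
obstruction.
\end{proof}

\section{Proofs concerning chain fibers}\label{SecPfChain}

Partition the vertices of $G_\psi(\al,\be)$ into $D_<$, $D_>$ and $D_\parallel$,
according as $\al(p)<\be(p)$, $\al(p)>\be(p)$ or $\al(p)\parallel\be(p)$. Interchanging
$\al$ and $\be$ interchanges $D_<$ and $D_>$. An arrow from $p$ to $r$ \emph{goes up}
if $p<r$, and \emph{goes down} if $p>r$.

\begin{lemma}\label{LemArrows}
\leavevmode
\begin{itemize}
\item[a.] An order arrow with an end in $D_<$ goes up, and one with an end in $D_>$
goes down. In particular no order arrow joins $D_<$ and $D_>$.
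\item[b.] Let $p\Rightarrow r$ be a $\psi$-arrow such that the two distinct points
$(p,\be(p))$ and $(r,\al(r))$ are comparable for $\lhd$. Either it goes up,
$\al(r)\leq\be(p)$, and $p,r\in D_<$, or it goes down, $\be(p)\leq\al(r)$, and
$p,r\in D_>$.
\end{itemize}
\end{lemma}

\begin{proof}
a. Let $r<p$. If $p\in D_<$ then $\al(r)\leq\al(p)<\be(p)$, and if $r\in D_<$ then
$\al(r)<\be(r)\leq\be(p)$. In neither case is there an order arrow $p\to r$. For $D_>$
interchange $\al$ and $\be$.

b. Either $p<r$ and $\al(p)\leq\al(r)\leq\be(p)\leq\be(r)$, or $r<p$ and
$\be(r)\leq\be(p)\leq\al(r)\leq\al(p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmFinite}]
If $A\sus P\times[n-1]$ is an antichain of $\lhd$, the profunctor $f_A$ and all smaller
ones lie in $\Hom(P,[n])$. So the second half of the proof of Theorem \ref{ThmLinear}
shows that i is necessary. We assume i from now on.

By Lemma \ref{LemColon}, the module $L(P,n)/L(P,n;\cJ)$ is filtered by shifts of modules
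$S/\pp_{\La\phi}$ with $\phi\in\Hom(P,[n])$. These ascents are antichains in
$P\times[n-1]$, so $W_\psi$ is regular on the factors. By (R2), $\psi$ is regular for
all the $L(P,n;\cJ)$ if and only if it is regular for $L(P,n)$. By
Theorem \ref{ThmCycle}, it remains to show that ii fails exactly when some $\psi$-arrow
lies on a cycle.

\medskip
1. Suppose ii fails, and take a sequence with $k$ minimal. If $r_s\leq r_t$ with
$s\ne t$, we could replace the triples numbered $s,s+1,\dots,t$ by the single triple
$(r_s,i_s,p_t)$. So the $r_s$ are distinct and form an antichain. Then
\[ \al(p)=\max\bigl(\{1\}\cup\{i_s\mid r_s\leq p\}\bigr) \]
is isotone, has values less than $n$, and $\al(r_s)=i_s$. Let $\be$ be constant with
value $n$. In $G_\psi(\al,\be)$ we have $p_s\Rightarrow r_{s+1}$, and either $r_s=p_s$ or
$r_s\to p_s$. So a $\psi$-arrow lies on a closed directed walk, and hence on a cycle.

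\medskip
2. Suppose $G_\psi(\al,\be)$ has a cycle. Here $D_\parallel$ is empty. Call a $\psi$-arrow
$p\Rightarrow r$ \emph{special} if $\be(p)=n$ or $\al(r)=n$. It then has $p\in D_<$ or
$r\in D_>$. By i, Lemma \ref{LemArrows}b applies to all other $\psi$-arrows. So no arrow
leads from $D_>$ to $D_<$, and the cycle lies in one of these sets. By symmetry we may
assume it lies in $D_<$. Its arrows which are not special go up, so it has special arrows.
List them in cyclic order as $p_s\Rightarrow r_{s+1}$. Then $r_s\leq p_s$ and
$i_s=\al(r_s)<n$ for all $s$, and therefore $\be(p_s)=n$. So ii fails.
\end{proof}

The counterexamples below all use one kind of map. Given $p<r$ in $P$ and $c<d$ in $Q$,
let $\psi_0$ identify $(p,d)$ with $(r,c)$ and nothing else. It has left strict chain
fibers. The two points are incomparable in the product order, so this order induces a
partial order on the quotient set, for which $\psi_0$ is isotone.

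\begin{proof}[Proof of Theorem \ref{ThmPairs}]
Clearly a implies b. We show that c implies a, using Lemma \ref{LemSwitch}. Let
$\al\ne\be$ be in $\cJ$. If there is no $\psi$-arrow, $K=D$ is a switch. Otherwise, by
Lemma \ref{LemArrows}b and symmetry, we may assume there is a $\psi$-arrow
$p\Rightarrow r$ going down in $D_>$. Choose a minimal element $t$ of $D_>$ with
$t\leq r$, and let $K=\{t\}$. By Lemma \ref{LemArrows}b no $\psi$-arrow starts at $t$.
Since $\al_K\leq\al$ pointwise, $\al_K$ is in $\cJ$ as soon as it is isotone. For this we
need only $\al(s)\leq\be(t)$ for all $s<t$.

If $P$ has no chain of three elements there is no such $s$, because $t<p$. If $Q$ is a
rooted forest, then $\al(s)$ and $\be(s)$ are comparable, both being $\leq\al(t)$. As
$s\notin D_>$ we get $\al(s)\leq\be(s)\leq\be(t)$.

\medskip
Now suppose c fails. Take $u<p<r$ in $P$, and $c,c'<d$ in $Q$ with $c\parallel c'$. Let
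$\al$ be constant with value $c$. Let $\be(y)=d$ for $y\geq p$, and $\be(y)=c'$ otherwise.
Let $\cJ$ be the poset ideal of $\Hom(P,Q)$ generated by $\al$ and $\be$, and put
\[ Z=(\Ga\al\cup\Ga\be)\setminus\{(p,d),(r,c)\}. \]
Both $x_{p,d}\,m_Z$ and $x_{r,c}\,m_Z$ lie in $L(\cJ)$. An isotone map $\chi$ with
$\Ga\chi\sus Z$ has $\chi(r)=d$, so $\chi\not\leq\al$. It also has $\chi(p)=c$, which forces
$\chi(u)=c$, so $\chi\not\leq\be$. Hence $m_Z\notin L(\cJ)$, and $\psi_0$ is not regular. So b
fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmFull}]
Suppose $(P,Q)$ is not admissible. By Theorem \ref{ThmCycle} there are an isotone $\psi$ with
left strict chain fibers and a cycle in some $G_\psi(\al,\be)$ containing a $\psi$-arrow
$p\Rightarrow r$. By symmetry we may assume that $p<r$, that $p,r\in D_<$, and that
$\al(r)\leq\be(p)$.

\medskip
1. We show that $Q$ contains an $N$ or a bowtie. By Lemma \ref{LemArrows}, all arrows with an
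end in $D_<$ go up, and no arrow joins $D_<$ and $D_>$. So the cycle leaves $D_<$. Let $v$ be
its first vertex after $r$ outside $D_<$, and $u$ its last such vertex before $p$. Then
$u<p<r<v$ and $u,v\in D_\parallel$. Put
\[ c=\al(u),\qquad c'=\be(u),\qquad d'=\al(v),\qquad d=\be(v). \]
Then $c\parallel c'$, $d\parallel d'$, and $c\leq\al(p)<\be(p)\leq d$. Also $c\leq d'$ and
$c'\leq d$, and these are strict since $c<d$. This is \eqref{EqN}.

\medskip
2. We show that the part of the cycle from $r$ to $p$ is a detour. Each arrow goes up or down.
Suppose one goes down from $y\geq p$ to $y'\leq r$. Then
\[ \al(y')\leq\al(r)\leq\be(p)\leq\be(y), \]
so it is not an order arrow. By Lemma \ref{LemArrows}b we have $y'\in D_>$ and
$\be(y)\leq\al(y')$, so the four values are equal, say to $q$. Since $\psi$ is isotone,
\[ \psi(p,q)\leq\psi(y,q)=\psi(y',q)\leq\psi(r,q)=\psi(p,q). \]
Hence there is a $\psi$-arrow from $p\in D_<$ to $y'\in D_>$, contrary to
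Lemma \ref{LemArrows}b.

\medskip
3. For the converses, suppose $Q$ has elements as in \eqref{EqN}, and let $p<r$ in $P$. Use
$\psi_0$ and the isotone maps
\[ \al(y)=\begin{cases}c,&y\leq r\\ d',&\text{otherwise,}\end{cases}\qquad
   \be(y)=\begin{cases}d,&y\geq p\\ c',&\text{otherwise.}\end{cases} \]
Then $D=P$ and $p\Rightarrow r$. If the four elements form an $N$, then $\be(y)\leq\al(y')$
never holds, while $\al(y')\leq\be(y)$ holds only for $y\geq p$ and $y'\leq r$. So every step
of a detour from $r$ to $p$ is an order arrow, and given such a detour, $p\Rightarrow r$ lies
on a cycle. This completes b.

For a, let $P$ be the pentagon, with maximal chains $u<p<r<v$ and $u<t<v$. Both for an $N$ and
for a bowtie we have the cycle
\[ p\Rightarrow r\to v\to t\to u\to p. \]
The first two order arrows come from $d\parallel d'$, and the last two from $c\parallel c'$.
\end{proof}

\section{Proof concerning complexity}\label{SecPfHard}

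We encode satisfiability by paths through layers, in the manner of the problem of paths avoiding
forbidden pairs \cite{GMO}.

\begin{proof}[Proof of Theorem \ref{ThmHard}]
By Theorem \ref{ThmCycle}, failure of regularity is certified by two maps and a cycle. So the
problem is in coNP.

Consider a Boolean formula in conjunctive normal form, with nonempty clauses and variables
$z_1,\dots,z_\ell$. Let $H_1$ be the directed graph with layers
\[ \{s_1\},\ \{z_1,\neg z_1\},\ \dots,\ \{z_\ell,\neg z_\ell\},\ \{t_1\} \]
and all edges from each layer to the next. Define $H_2$ likewise, with first layer $\{s_2\}$,
last layer $\{t_2\}$, and between them one layer for each clause, consisting of the occurrences
of literals in that clause. Form $H$ from $H_1\sqcup H_2$ by adding a \emph{cross edge} from each
literal in $H_1$ to each occurrence of its negation in $H_2$. Then $H$ is acyclic. The formula is
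satisfiable if and only if
\begin{itemize}
\item[$(*)$] there are directed paths from $s_1$ to $t_1$ in $H_1$ and from $s_2$ to $t_2$ in
$H_2$, with no cross edge between them.
\end{itemize}

Let $P$ have an element $v^-$ for each vertex $v\neq t_1,t_2$, and an element $v^+$ for each
vertex $v\ne s_1,s_2$. Its only relations are $u^-<v^+$ for the edges from $u$ to $v$. Let $\psi$
make the identifications
\[ (s_1^-,1)\sim(s_2^-,1),\qquad (t_1^+,2)\sim(t_2^+,2),\qquad (v^+,2)\sim(v^-,1), \]
the last for all $v\ne s_1,s_2,t_1,t_2$. Choose integers $\tau(v)$ increasing by at least two along
each edge, with $\tau(s_1)=\tau(s_2)$ and $\tau(t_1)=\tau(t_2)$. The function
\[ h(v^-,i)=\tau(v)+i-1,\qquad h(v^+,i)=\tau(v)+i-2 \]
is strictly increasing on $P\times[2]$ and constant on the fibers. Declaring one fiber smaller than
another when it has a smaller value of $h$ makes $\psi$ isotone. All this can be built in polynomial
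time. We show that $(*)$ holds if and only if $\psi$ is not regular for $L(P,2)$.

\medskip
1. Suppose $G_\psi(\al,\be)$ has a cycle. No element of $D_<$ is comparable to one of $D_>$, since
$\al$ and $\be$ order two such elements oppositely. The arrows within $D_<$ are the $u^-\to v^+$ for
edges of $H$, and the $v^+\Rightarrow v^-$. They follow $H$ forwards. The arrows within $D_>$ are of
the reverse form, and follow $H$ backwards. An arrow from $D_<$ to $D_>$ must join $t_1^+$ and
$t_2^+$, and one from $D_>$ to $D_<$ must join $s_1^-$ and $s_2^-$.

Since $H$ is acyclic, the cycle consists of one path in $D_<$ and one in $D_>$, joined by two such
arrows. These give two directed paths in $H$ from $\{s_1,s_2\}$ to $\{t_1,t_2\}$, with different
starting points and different end points. No edge goes from $H_2$ to $H_1$. So the path ending at
$t_1$ lies in $H_1$, and the other starts at $s_2$ and lies in $H_2$. A cross edge between them would
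make an element of $D_<$ comparable to one of $D_>$. Hence $(*)$ holds.

\medskip
2. Suppose we have paths as in $(*)$. Let $(\al,\be)$ take the value $(1,2)$ on the elements $v^\pm$
of the first path, and $(2,1)$ on those of the second. On the remaining elements let it be $(1,1)$ on
the $v^-$ and $(2,2)$ on the $v^+$. As no edge joins the two paths, $\al$ and $\be$ are isotone. Follow
the first path forwards, then $t_1^+\Rightarrow t_2^+$, then the second path backwards, and finally
$s_2^-\Rightarrow s_1^-$. This is a cycle containing a $\psi$-arrow, so $\psi$ is not regular.
\end{proof}

\end{document}
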